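\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\lrangle}[1]{\langle #1 \rangle}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cone}{{\rm Cone}}

\title{A Short Construction of a Planar $\Pi^0_1$ Dendroid\\ without Computable Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kihara answered a question of Le Roux and Ziegler by constructing a contractible planar $\Pi^0_1$ dendroid, in fact a Cantor fan, none of whose points is computable.
We give a short proof of his theorem.
Starting from a straight fan, we push its vertex infinitely often, each time by a piecewise affine homeomorphism of the plane supported in one triangle.
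All stages of the construction are alike, and there is no injury to repair.
\end{abstract}

\section{Background}

It has been known since the 1950s that a nonempty $\Pi^0_1$ subset of the unit interval may have no computable point \cite{KrLa}.
Topological hypotheses can exclude this behavior: Miller \cite{Mil} proved that the computable points are dense in any Euclidean $\Pi^0_1$ set homeomorphic to a sphere or a ball, and in particular in any $\Pi^0_1$ arc.
Le Roux and Ziegler \cite{RZ} asked whether, for nonempty compact $\Pi^0_1$ sets in the plane, simple connectedness is enough to yield a computable point.
Kihara \cite[Theorem 13]{Kih} showed that it is not.
His counterexample is a copy of the Cantor fan, and hence a contractible dendroid.

Kihara begins with a $\Pi^0_1$ fan whose only computable point is its vertex.
Adapting an arc of Miller \cite[Example 4.1]{Mil}, he leads the vertex to an incomputable position through a margin beside the fan which has not yet been removed.
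The new fan is assembled from straight blocks and corner blocks.
Whenever the approximation to the destination is injured, further blocks have to be laid back along the earlier ones.
The argument takes twenty sublemmas, and we know of no other proof in the literature.

In this paper we keep Kihara's starting fan and his use of the margin, and make two changes.
First, we compose homeomorphisms of the plane instead of assembling blocks.
Each move is then made along a straight segment beside the original fan, and the earlier homeomorphisms carry it around all existing bends.
Second, we do not prescribe a destination.
We control only the lengths of the moves, and this is enough to make the limit incomputable.

The tools have precedents.
Amir and Hoyrup \cite{AH} code a c.e.\ set into a $\Pi^0_1$ copy of a compact space by means of a convergent sequence of homeomorphisms found by exhaustive search; see Hoyrup \cite{Hoy} for a related general framework.
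Their copies lie in the Hilbert cube, and their conclusion is that the copy is incomputable as a set, which is weaker than having no computable point.
Our estimate for the vertex is a planar version of Specker's argument for series \cite{Spe}, and our pushes are the usual cone construction of piecewise linear topology.
No result of \cite{AH,Hoy,Kih,Mil} is used in the proof.

\section{Preliminaries}

\noindent
{\bf Basic Notation:}
We write $o=\lrangle{0,0}$ for the origin of $\rr^2$, $|x|$ for the Euclidean norm, $B(x;r)$ for the open ball, and $L(x,y)$ for the closed segment joining $x$ and $y$.
A {\em rational triangle} is the convex hull of three noncollinear points of $\mathbb{Q}^2$.
A {\em rational polygon} is a finite union of rational triangles.
For $R\subseteq[0,1]$, let
\[\cone(R)=\{\lrangle{tp,t}:p\in R,\ 0\leq t\leq 1\}.\]

\noindent
{\bf Continuum Theory:}
A {\em dendroid} is an arcwise connected continuum in which any two subcontinua have connected (possibly empty) intersection; see Nadler \cite{Nad}.
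By Brouwer's theorem \cite[Theorem 7.4]{Kec}, a nonempty compact set $R\subseteq[0,1]$ with empty interior and no isolated point is homeomorphic to the Cantor set.
A {\em Cantor fan} is a space homeomorphic to $\cone(R)$ for such an $R$.
We recall the following standard fact.

\begin{prop}\label{prop:fan}
A Cantor fan is a contractible dendroid.
\end{prop}

\begin{proof}
The compact set $\cone(R)$ is star-shaped about $o$, so it is contractible and arcwise connected.
A subcontinuum omitting $o$ is a subinterval of a single leg $\cone(\{p\})$.
A subcontinuum $K$ containing $o$ is star-shaped about $o$.
Indeed, if $K$ omits $\lrangle{tp,t}$, then it omits $\lrangle{tp',t}$ for all $p'$ in a clopen neighborhood $V$ of $p$ in $R$; the points of $K\cap\cone(V)$ above height $t$ then form a proper clopen subset of $K$, so there are none.
Any two sets of these two kinds have connected intersection.
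\end{proof}

\noindent
{\bf Computability Theory:}
Our terminology follows Weihrauch \cite{Wei} and Kihara \cite{Kih}.
A subset of $\rr^n$ is $\Pi^0_1$ if its complement is the union of a computably enumerable (c.e.) family of rational open balls.
For instance, the intersection of a computable sequence of rational polygons is $\Pi^0_1$.
We use two classical facts, both recalled in \cite{RZ}: some nonempty $\Pi^0_1$ set $P\subseteq[0,1]$ has no computable point \cite{KrLa}, and every isolated point of a $\Pi^0_1$ set is computable.
Such a set $P$ has no rational point and no isolated point, so $\cone(P)$ is a Cantor fan.

\section{Incomputability of a Cantor Fan}

\begin{theorem}[Kihara \cite{Kih}]\label{thm:main}
There is a $\Pi^0_1$ Cantor fan $Q\subseteq\rr^2$ with no computable point.
In particular, some nonempty planar $\Pi^0_1$ dendroid has no computable point.
\end{theorem}

\begin{proof}
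Fix a nonempty $\Pi^0_1$ set $P\subseteq[0,1]$ with no computable point, and let $F=\cone(P)$.
The set $Q$ will be the image of $F$ under a uniform limit of computable homeomorphisms.
The image of each point of $F\setminus\{o\}$ will change only finitely often, while the movements of the image of $o$ will code a c.e.\ set.

\medskip

\noindent
{\bf Outer Approximation.}
Let $P_s$ be what remains of $[0,1]$ after $s$ steps in the enumeration of the complement of $P$.
It is a finite union of closed, possibly degenerate, intervals with rational endpoints.
Define $D_s$ as the Minkowski sum
\[D_s=\cone(P_s)+[-2^{-s},2^{-s}]^2.\]
Then $(D_s)_{s\in\nn}$ is a computable decreasing sequence of rational polygons with $\cone(P_s)\subseteq int(D_s)$ and $\bigcap_sD_s=F$.

\medskip

\noindent
{\bf Pushes.}
Let $T$ be a rational triangle whose interior contains $o$ and a rational point $z$.
The {\em push} given by $(T,z)$ is the map $g:\rr^2\to\rr^2$ which is the identity outside $T$ and satisfies
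\[g(tw)=(1-t)z+tw\qquad(w\in\partial T,\ 0\leq t\leq 1).\]
For each side of $T$, it maps the triangle spanned by that side and $o$ affinely onto the triangle spanned by that side and $z$.
Thus $g$ is a homeomorphism of the plane, $g(o)=z$, and $g(X)=X$ whenever $X\supseteq T$.
A finite composition of pushes is piecewise affine with rational data.
So it is computable, its inverse is computable, and it sends rational points and polygons to rational points and polygons which can be calculated exactly.

\medskip

\noindent
{\bf Step Lengths.}
Let $(a_s)_{s\in\nn}$ be a computable enumeration, without repetitions, of an incomputable c.e.\ set $A\subseteq\nn$.
Put $\delta_s=4^{-(a_s+2)}$.
These are distinct powers of $4$, and $\sum_s\delta_s\leq 1/12$.

\medskip

\noindent
{\bf Construction.}
Let $h_0$ be the identity of $\rr^2$.
At stage $s$, put $v_s=h_s(o)$, and search for a push $g_s$, given by a pair $(T_s,z_s)$, such that
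\begin{enumerate}
\item[(C1)] $T_s\subseteq D_s$;
\item[(C2)] $T_s\cap F\subseteq B(o;2^{-s})$;
\item[(C3)] $h_s(T_s)\subseteq B(v_s;2\delta_s)$ and $|h_s(z_s)-v_s|>\delta_s$.
\end{enumerate}
Then let $h_{s+1}=h_s\circ g_s$.
Since $g_s$ permutes $T_s$ and fixes all other points, and since $v_{s+1}=h_s(z_s)$, condition (C3) gives
\begin{equation}\label{eq:step}
\sup_{x\in\rr^2}|h_{s+1}(x)-h_s(x)|\leq 4\delta_s
\quad\mbox{and}\quad
\delta_s<|v_{s+1}-v_s|<2\delta_s.
\end{equation}

\begin{claim}
The search is effective, and it succeeds at every stage.
\end{claim}

Conditions (C1) and (C3) are decidable.
By compactness, (C2) holds if and only if $T_s\cap D_t\subseteq B(o;2^{-s})$ for some $t$, so (C2) is a c.e.\ condition.
It remains to see that a suitable pair exists.

Let $e=\lrangle{\min P_s,1}$.
The number $\min P_s$ is rational, so it is not in $P$.
Hence the segment $L(o,e)$ lies in $int(D_s)$ and meets $F$ only at $o$.
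By (\ref{eq:step}) for the earlier stages, $h_s$ moves no point by more than $4\sum_{t<s}\delta_t\leq 1/3$.
Therefore
\[|h_s(e)-v_s|\geq|e|-2/3\geq 1/3>2\delta_s.\]
Walk along $L(o,e)$ from $o$ to the first point $x$ with $|h_s(x)-v_s|=2\delta_s$.
Let $z_s$ be a rational point of the segment strictly before $x$, and so close to $x$ that $|h_s(z_s)-v_s|>\delta_s$.
Then $L(o,z_s)$ is included in each of the three open sets
\[int(D_s),\qquad(\rr^2\setminus F)\cup B(o;2^{-s}),\qquad h_s^{-1}(B(v_s;2\delta_s)).\]
Every neighborhood of a segment includes a thin rational triangle having the segment in its interior.
Taking such a triangle $T_s$ inside all three sets, we obtain (C1)--(C3).
This proves the claim.

\medskip

\noindent
{\bf Verification.}
By (\ref{eq:step}), the maps $h_s$ converge uniformly to a continuous map $h:\rr^2\to\rr^2$.
In particular, if $x_s\to x$ along some sequence of stages, then $h_s(x_s)\to h(x)$ along the same stages.
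Put
\[Q=h(F),\qquad v=h(o)=\lim_sv_s.\]
By (C2), a point $x\in F$ with $|x|\geq 2^{-s}$ is fixed by $g_t$ for all $t\geq s$.
Hence
\begin{equation}\label{eq:stable}
h(x)=h_s(x)\quad\mbox{whenever }x\in F\mbox{ and }|x|\geq 2^{-s}.
\end{equation}

\begin{lemma}\label{lem:closed}
The set $Q$ equals $\bigcap_sh_s(D_s)$, and so it is $\Pi^0_1$.
\end{lemma}

\begin{proof}
The sets $h_s(D_s)$ form a computable sequence of rational polygons.
They decrease, because (C1) gives $h_{s+1}(D_{s+1})\subseteq h_s(g_s(D_s))=h_s(D_s)$.
If $x\in F$, then $h_t(x)\in h_t(D_t)\subseteq h_s(D_s)$ for all $t\geq s$, and therefore $h(x)\in h_s(D_s)$.
Conversely, suppose that for each $s$ we have $y=h_s(x_s)$ with $x_s\in D_s$.
A subsequence of $(x_s)$ converges to some $x\in\bigcap_sD_s=F$, and then $y=h(x)\in Q$.
\end{proof}

\begin{lemma}\label{lem:inj}
The map $h$ is injective, and so $Q$ is a Cantor fan.
\end{lemma}

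\begin{proof}
Let $C$ be a closed disk of positive radius centered at $o$.
We first show that $T_s\subseteq C$ for almost all $s$.
Otherwise, pick $x_s\in T_s\setminus C$ for infinitely many $s$.
By (C1), a subsequence converges to some $x\in F\setminus\{o\}$.
The triangle $T_s$ contains $o$ and $x_s$, and hence also $x_s/2$.
By (C3) and $\delta_s\to 0$, both $h_s(x_s)$ and $h_s(x_s/2)$ tend to $v$.
Thus $h(x)=h(x/2)$.
But $x$ and $x/2$ are distinct points of $F\setminus\{o\}$, and by (\ref{eq:stable}), $h$ agrees at both of them with the injective map $h_s$ for large $s$.
This is a contradiction.

Now fix $s$ such that $T_t\subseteq C$ for all $t\geq s$.
For these $t$ we have $h_t=h_s$ outside $C$, and $h_t(C)=h_s(C)$.
Passing to the limit, $h=h_s$ outside $C$, and $h(C)\subseteq h_s(C)$.
As $h_s$ is injective, a point outside $C$ shares its image under $h$ with no other point.
Every point except $o$ lies outside some such disk, so $h$ is injective.
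Since $F$ is compact, $h$ maps $F$ homeomorphically onto $Q$.
\end{proof}

\begin{lemma}\label{lem:points}
Each point of $Q\setminus\{v\}$ computes an element of $P$, and $v$ computes $A$.
Hence no point of $Q$ is computable.
\end{lemma}

\begin{proof}
Let $y\in Q\setminus\{v\}$.
By (\ref{eq:stable}), $h_s^{-1}(y)\in F\setminus\{o\}$ for some $s$.
The first coordinate of this point divided by the second is an element of $P$ computable from $y$.

Next, fix $s$, and let $\delta=\max_{t\geq s}\delta_t$.
The other $\delta_t$ with $t\geq s$ are distinct members of $\{\delta/4,\delta/16,\dots\}$.
Applying (\ref{eq:step}) to the terms of $v-v_s=\sum_{t\geq s}(v_{t+1}-v_t)$, we get
\[|v-v_s|\geq\delta-2\left(\frac{\delta}{4}+\frac{\delta}{16}+\cdots\right)=\frac{\delta}{3}.\]
Given $n$, we can use $v$ to find $s$ with $3|v-v_s|<4^{-(n+2)}$, since $(v_s)$ is a computable sequence converging to $v$.
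For every $t\geq s$ we then have $\delta_t<4^{-(n+2)}$, that is, $a_t>n$.
So $n\in A$ if and only if $n\in\{a_t:t<s\}$.
\end{proof}

Lemmata \ref{lem:closed}, \ref{lem:inj} and \ref{lem:points}, together with Proposition \ref{prop:fan}, prove the theorem.
\end{proof}

\begin{remark}
At stage $s$ the vertex travels along the arc $h_s(L(o,z_s))$.
If a small number enters $A$ late, this arc may have to follow many bends created at earlier stages.
This corresponds to the injured case in \cite{Kih}.
It needs no separate treatment here, because we only ever describe the straight segment $L(o,z_s)$.
\end{remark}

We have $Q\subseteq D_0\subseteq[-1,2]^2$.
Applying the map $x\mapsto(x+\lrangle{1,1})/3$, we obtain the answer to the question of Le Roux and Ziegler inside the unit square.

\begin{cor}[Kihara \cite{Kih}]
The square $[0,1]^2$ includes a nonempty $\Pi^0_1$ set which is contractible, hence simply connected, and has no computable point.
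\end{cor}

\section{Immediate Consequences}

\subsection{Position in the Plane}

Topologically, our fan sits in the plane exactly as a straight one does.

\begin{cor}
If $P\subseteq[0,1]$ is a nonempty $\Pi^0_1$ set with no computable point, then some homeomorphism of $\rr^2$ maps $\cone(P)$ onto a $\Pi^0_1$ set with no computable point.
\end{cor}

\begin{proof}
By (C1), each $h_s$ maps the compact set $D_0$ onto itself and fixes all other points.
The uniform limit $h$ inherits both properties.
By Lemma \ref{lem:inj}, $h$ is thus a continuous bijection of the plane which is the identity outside a compact set, and so it is a homeomorphism.
\end{proof}

\subsection{Degrees of Difficulty}

Two sets are {\em Muchnik equivalent} if each element of either set computes an element of the other.

\begin{cor}[cf.\ Kihara \cite{Kih}]
Every nonempty $\Pi^0_1$ set $P\subseteq 2^\nn$ is Muchnik equivalent to a contractible planar $\Pi^0_1$ set.
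\end{cor}

\begin{proof}
If $P$ has a computable element, take $\{o\}$.
Otherwise identify $P$ with its copy in the middle third Cantor set, and construct $Q$ from $P$ with $A$ the halting set.
The halting set computes $\min P=\lim_s\min P_s$, so by Lemma \ref{lem:points} every point of $Q$ computes an element of $P$.
Conversely, (\ref{eq:stable}) with $s=0$ shows that $P\times\{1\}\subseteq Q$.
\end{proof}

Taking for $P$ the class of complete consistent extensions of Peano Arithmetic, we recover Kihara's result that a contractible planar $\Pi^0_1$ set can be Muchnik complete.

\end{document}
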